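\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RV}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bh}{\overline{h}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmk}{\noindent\textbf{Remark.}\ }
\DeclareMathOperator{\dv}{div}

\title{Sharp Sobolev Inequalities at Infinity for Minimal Submanifolds of Negatively Curved Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

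\begin{document}
\maketitle

\begin{abstract}
\noindent A conformally compact minimal submanifold $Y^m\subseteq\HH^{n+1}$ determines conformally covariant operators $P_{2\sigma}$ on its boundary at infinity. For $0<\sigma<1$ these are nonlocal and, like the renormalized volume, depend on all of $Y$. For $2\sigma<\min\{2,m-1\}$ we prove that they satisfy the Sobolev inequality with the sharp constant of the round sphere, in every dimension and codimension, with equality only when $Y$ is totally geodesic. No stability or topological hypothesis is needed, and $\HH^{n+1}$ may be replaced by any Cartan--Hadamard manifold of curvature at most $-1$. This is a sharp, conformally invariant, fractional Michael--Simon inequality. We show that it fails for $1<\sigma<2$. We also obtain a sharp bound for the ratio of the first two eigenvalues of $P_{2\sigma}$ and, for surfaces, a sharp bound for the first Steklov eigenvalue by the renormalized area.
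\end{abstract}

\section{Introduction}
Write $\HH^{n+1}=\R^n\times\R^+$ with the metric $x^{-2}(dy^2+dx^2)$. Let $Y^m$ be a complete minimal submanifold which meets $\{x=0\}$ along a closed submanifold $\gamma$ of dimension $k=m-1$. The low order terms in the expansion of $Y$ at $x=0$ are computed from $\gamma$ alone. The renormalized volume $\RV(Y)$, which is the constant term in the expansion of $\mathrm{Vol}(Y\cap\{x>\eps\})$, is not of this kind: it depends on the interior of $Y$.

Scattering theory attaches a whole family of such global quantities to $Y$. For non-integer $\sigma\in(0,k/2)$, put
\begin{equation}\label{params}
a=\frac k2-\sigma,\qquad b=\frac k2+\sigma,\qquad q=\frac{2k}{k-2\sigma}=1+\frac ba .
\end{equation}
Given $f$ on $\gamma$, one solves
\begin{equation}\label{Poisson}
\Delta_YU+ab\,U=0,\qquad U=x^aF+x^bG,\qquad F|_\gamma=f,
\end{equation}
and defines the \textbf{fractional conformal Laplacian} of $Y$ by
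\begin{equation}\label{Pdef}
P_{2\sigma}f=d_\sigma\,G|_\gamma,\qquad d_\sigma=2^{2\sigma}\frac{\Gamma(\sigma)}{\Gamma(-\sigma)} .
\end{equation}
Our aim is to compare $P_{2\sigma}$ sharply with the operator of a totally geodesic $\HH^m$, for every minimal $Y$.

\subsection{Background}
Renormalized volume of minimal submanifolds goes back to Graham and Witten \cite{GW}. Alexakis and Mazzeo \cite{AM} studied it for surfaces. Marx-Kuo \cite{MK}, whose paper is our starting point, established the boundary expansion of $Y$ in arbitrary codimension and related the variations of $\RV$ to a Dirichlet-to-Neumann map. For surfaces in hyperbolic space there is a sharp global comparison, $\RV(Y)\le-2\pi$, which was refined by Bernstein \cite{Bern}.

The operators \eqref{Pdef} are due to Graham and Zworski \cite{GZ}, and Chang and Gonz\'alez \cite{CG} identified them with weighted Dirichlet-to-Neumann maps. For even dimensional Poincar\'e--Einstein manifolds, the renormalized volume is recovered from this family at $\sigma=k/2$ \cite{FG}. For minimal submanifolds, the members with integer $\sigma$ are the extrinsic GJMS operators of Case, Graham and Kuo \cite{CGK}. These are differential operators determined by $\gamma$. The first is $P_2=-\Delta_\gamma+\frac{k-2}{4k}|H_\gamma|^2$, where $H_\gamma$ is the trace of the second fundamental form of $\gamma\subseteq\R^n$. Case and Mengesha \cite{CM} recently proved the sharp Sobolev inequality for $P_2$, which is the sharp $L^2$ Michael--Simon inequality.

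For fractional orders the sharp inequality on the round sphere is due to Lieb \cite{Lieb} and Beckner \cite{Beck}. Cabr\'e, Cozzi and Csat\'o \cite{CCC} proved a fractional Michael--Simon inequality for convex hypersurfaces, with a different nonlocal energy and without the sharp constant. We know of no earlier sharp inequality for the nonlocal operators $P_{2\sigma}$ of a general minimal submanifold.

The corresponding $L^1$ problem is the isoperimetric inequality. For minimal submanifolds of Euclidean space, see Brendle \cite{Br} in codimension at most two, Li, Wu and Zhou \cite{LWZ} for surfaces, and Xu and Zhu \cite{XZ} for the $L^p$ inequalities with $p\ge2$. In hyperbolic space, Impera, Rimoldi and Veronelli \cite{IRV} obtain the Euclidean constant in codimension at most four. For domains in Cartan--Hadamard manifolds see \cite{OAI,ADNR}. We use none of these results, and we do not prove the sharp isoperimetric inequality in arbitrary codimension. In particular, symmetrization is not available to us.

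\subsection{Statement of Results}
Throughout, $M^{n+1}$ is complete and simply connected with sectional curvature at most $-1$, and $Y^m$ is a connected minimal submanifold with $2\le m\le n+1$. We assume that $Y$ is \emph{admissible} (Definition \ref{Admissible}). This is a condition at infinity only, and it holds for the conformally compact minimal submanifolds of $\HH^{n+1}$ considered in \cite{MK}. We call $Y$ a \emph{hyperbolic subspace} if it is totally geodesic and isometric to $\HH^m$.

\begin{theorem}\label{Sobolev}
Let $Y$ be admissible and $0<\sigma<\min\{1,k/2\}$. For all $f\in H^\sigma(\gamma)$,
\begin{equation}\label{MainIneq}
\boxed{\;\int_\gamma f\,P_{2\sigma}f\;\ge\;S\,\|f\|_{L^q(\gamma)}^2,\qquad
S=\frac{\Gamma(\frac k2+\sigma)}{\Gamma(\frac k2-\sigma)}\,|S^k|^{2\sigma/k}\;}
\end{equation}
The constant is optimal on every such $Y$. If equality holds for some $f\neq0$, then $Y$ is a hyperbolic subspace.
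\end{theorem}

\noindent The choice $f=1$ gives a Willmore-type inequality for the nonlocal curvature $Q_{2\sigma}:=P_{2\sigma}1$.

\begin{corollary}
In the same setting, $\int_\gamma Q_{2\sigma}\ge S\,|\gamma|^{1-2\sigma/k}$, with equality only for hyperbolic subspaces.
\end{corollary}

\rmk The best constant in \eqref{MainIneq} is the fractional Yamabe constant of Gonz\'alez and Qing \cite{GQ}. Theorem \ref{Sobolev} says that it always equals that of the sphere, and that it is not attained unless $Y$ is a hyperbolic subspace. For many Poincar\'e--Einstein metrics, by contrast, it is strictly smaller and is attained \cite{KMW}.

\medskip
\noindent For a positive continuous function $\rho$ on $\gamma$, let $\lambda_1(\rho)\le\lambda_2(\rho)\le\cdots$ be the eigenvalues of $P_{2\sigma}f=\lambda\rho f$. By conformal covariance, these include the spectra of all metrics in the conformal infinity.

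\begin{theorem}\label{Ratio}
Let $Y$ be admissible and $0<\sigma<\min\{1,k/2\}$. For every $\rho$, we have $\lambda_1(\rho)>0$ and
\[
\boxed{\;\frac{\lambda_2(\rho)}{\lambda_1(\rho)}\le\frac{k+2\sigma}{k-2\sigma}\;}
\]
Equality holds for $\HH^m$ with its round boundary, and only if $Y$ is a hyperbolic subspace.
\end{theorem}

\noindent At $\sigma=1$ and $M=\HH^{n+1}$, inequality \eqref{MainIneq} is the theorem of Case and Mengesha. It breaks down immediately afterwards.

\begin{theorem}\label{Failure}
Let $1<\sigma<\min\{2,k/2\}$. Then \eqref{MainIneq} fails on every spherical catenoid $Y^m\subseteq\HH^{m+1}$ whose neck is sufficiently large.
\end{theorem}

\noindent When $m=2$, the endpoint $\sigma=k/2=\frac12$ is where the renormalized area appears. Let
\[
\mu_1(\rho)=\inf\Big\{\int_Y|\nabla u|^2\;:\;\int_\gamma\rho u=0,\ \int_\gamma\rho u^2=1\Big\}
\]
be the first nonzero Steklov eigenvalue with weight $\rho$.

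\begin{theorem}\label{Steklov}
If $Y^2$ is admissible, then for every $\rho$,
\[
\boxed{\;\mu_1(\rho)\int_\gamma\rho\;\le\;-\RV(Y)\;}
\]
with equality only if $Y$ is a hyperbolic subspace.
\end{theorem}

\rmk For $M=\HH^{n+1}$, Theorem \ref{Steklov} also follows by combining \cite{Bern}, \cite{MS} and \cite{FS}. The new case is that of variable curvature.

\subsection{Outline of Proofs}
\begin{itemize}
\item In \S\ref{Pointwise} we associate to each $o\in M$ and each solution of $\Delta U+abU=0$ a vector field on $Y$, and bound its divergence from below. This is the main new step. The part of the radial direction normal to $Y$ produces an error term, and its sign is decided by the radial equation of $\HH^{m+2}$.
\item In \S\ref{CommutatorSec} we integrate. If $\omega:\gamma\to T_oM$ is the unit vector pointing from $o$ to $\gamma$, the result is the inequality of quadratic forms $\sum_i\omega_iP_{2\sigma}\omega_i\le\frac baP_{2\sigma}$, with a remainder.
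\item In \S\ref{Proofs} we choose $o$ to be a center of mass and compare this with the second variation at a minimizer. This scheme is that of Frank and Lieb \cite{FL}; see also Case \cite{Case}. On the sphere they obtain the operator inequality from spherical harmonics, which have no analogue here. The balancing idea is due to Hersch \cite{Hersch}, and using a quotient of model eigenfunctions as a trial function goes back to Ashbaugh and Benguria \cite{AB}.
\item In \S\ref{Catenoids} and \S\ref{Area} we prove Theorems \ref{Failure} and \ref{Steklov}.
\end{itemize}

\section{Preliminaries}

\subsection{Admissible Submanifolds}
\begin{definition}\label{Admissible}
A minimal isometric immersion $\iota:(Y^m,h)\to M$, with $Y$ connected, is \textbf{admissible} if the following hold.
\begin{itemize}
\item[(A)] $Y$ is the interior of a compact manifold $\bY$ with nonempty boundary $\gamma$. There are a metric $h_0$ on $\gamma$ and a collar $\gamma\times[0,\delta)_x$ on which
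\[
\bh:=x^2h=dx^2+h_0+e,\qquad |e|+x|\nabla^0e|=O(x^2),
\]
where the norms and $\nabla^0$ are those of $dx^2+h_0$.
\item[(B)] $\iota$ extends continuously to $\bY\to M\cup\partial_\infty M$ and maps $\gamma$ injectively into $\partial_\infty M$. For one, hence every, $o\in M$, the function $d(o,\iota(\cdot))+\log x$ is bounded near $\gamma$.
\end{itemize}
\end{definition}
\noindent We extend $x$ to a smooth positive function on $Y$ and suppress $\iota$. Unless marked with a bar, gradients, divergences and integrals on $Y$ refer to $h$. Integrals on $\gamma$ refer to $h_0$.

\begin{example}
Let $Y\subseteq\HH^{n+1}$ be as in \cite[\S3]{MK}, with smooth embedded boundary. Near $\gamma$ it is the graph over $\gamma\times[0,\delta)$ of a polyhomogeneous normal field $u=u_2x^2+\cdots$, which gives (A). Condition (B) follows from $\cosh d((y_0,x_0),(y,x))=(|y-y_0|^2+x^2+x_0^2)/(2xx_0)$.
\end{example}

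\begin{example}
Codimension zero is allowed. If $M$ itself is conformally compact and satisfies (A), then $Y=M$ is admissible.
\end{example}

\subsection{Comparison Geometry}
Fix $o\in M$. Let $r=d(o,\cdot)$ and $\omega=r^{-1}\exp_o^{-1}$, so that $\omega$ takes values in the unit sphere of $T_oM$. By (B), $r$ is proper on $Y$ and $\omega$ extends continuously to $\gamma$. The set $\{r=0\}\subseteq Y$ is finite, and pointwise statements are understood off this set. By the Hessian and Rauch comparison theorems,
\[
\mathrm{Hess}_Mr=\coth r\,(g-dr^2)+\mathcal R\ \text{ with }\mathcal R\ge0,\qquad
|d\omega(v)|^2\le\frac{|v|^2-dr(v)^2}{\sinh^2r},
\]
where $g$ is the metric of $M$. On $Y$ we set
\[
\theta=1-|\nabla r|^2\in[0,1],\qquad \tau=\mathrm{tr}_{TY}\mathcal R\ge0 .
\]
Since $Y$ is minimal,
\begin{equation}\label{Comparison}
\Delta r=(k+\theta)\coth r+\tau,\qquad |\nabla\omega|^2\le\frac{k+\theta}{\sinh^2r}.
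\end{equation}
In particular $k\int U^2\le\int U^2\Delta r\le2\int|U||\nabla U|$ for compactly supported $U$. This gives McKean's inequality
\begin{equation}\label{McKean}
\int_Y|\nabla U|^2\ge\frac{k^2}4\int_YU^2=(ab+\sigma^2)\int_YU^2 .
\end{equation}

\begin{lemma}\label{Cone}
If $\theta\equiv\tau\equiv0$, then $Y$ is a hyperbolic subspace through $o$, and $(r,\omega)$ are geodesic polar coordinates on $Y$.
\end{lemma}
\begin{proof}
The ambient gradient of $\cosh r$ is tangent to $Y$, so its Hessian on $Y$ is the restriction of its ambient Hessian. Also $\mathcal R|_{TY}=0$, since it is nonnegative and trace free. Hence $\nabla^2\cosh r=(\cosh r)h$. The minimum of $r$ is attained at some $y_0$, and $r(y_0)=0$ because $|\nabla r|=1$ where $r>0$. By Tashiro's theorem \cite{Tash}, a complete manifold carrying a nonconstant function with $\nabla^2u=uh$ and a critical point is isometric to $\HH^m$. The Gauss equation gives $-m(m-1)=\mathrm{Scal}_Y\le-m(m-1)-|A|^2$, so the second fundamental form $A$ vanishes. Thus $\exp^Y_{y_0}$ is the restriction of $\exp_o$.
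\end{proof}

\noindent The next lemma is the usual barycenter construction, cf.\ \cite{Hersch,BCG}.

\begin{lemma}\label{Center}
If $\nu$ is a nonzero finite measure on $\gamma$ without atoms, there is $o\in M$ with $\int_\gamma\omega\,d\nu=0$.
\end{lemma}
\begin{proof}
Let $B_s$ be the Busemann function of $s\in\gamma\subseteq\partial_\infty M$, normalized at a fixed base point, and let $B=\int B_s\,d\nu(s)$. This function is convex and $C^1$, with gradient $-\int\omega\,d\nu$ at $o$. Along a geodesic ray, the slope of $B_s$ tends to $1$ unless $s$ is the endpoint of the ray, because the curvature is at most $-1$. By (B) there is at most one such $s$, so the slope of $B$ tends to $\nu(\gamma)>0$. The sublevel sets of $B$ are thus closed convex sets containing no ray, so they are compact. Take $o$ to be a minimum point.
\end{proof}

\subsection{The Energy of $P_{2\sigma}$}\label{EnergySec}
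Let $0<\sigma<\min\{1,k/2\}$. We use the variational description of $P_{2\sigma}$, which needs no regularity beyond (A). By (A),
\begin{equation}\label{xfacts}
\frac{|\nabla x|}{x}=1+O(x^2),\qquad E:=-x^{-a}(\Delta+ab)x^a=ab\,(|dx|_{\bh}^2-1)-a\,x\Delta_{\bh}x=O(x^2).
\end{equation}
We will write $U=x^aw$. Note that $x^{2a}|\nabla w|^2dA=x^{1-2\sigma}|dw|^2_{\bh}\,d\overline A$. Let $W$ be the Hilbert space of $w\in H^1_{loc}(Y)$ for which
\[
\|w\|_W^2=\int_Yx^{1-2\sigma}\big(|dw|_{\bh}^2+w^2\big)\,d\overline A<\infty .
\]
By \eqref{xfacts}, the form
\[
\Q(w,w')=\int_Yx^{2a}\big(\langle\nabla w,\nabla w'\rangle+Eww'\big),\qquad \Q(w)=\Q(w,w),
\]
is bounded on $W$. For compactly supported $w$ we have $\Q(w)=\int_Y(|\nabla U|^2-abU^2)$. Put $c_\sigma=-d_\sigma/(2\sigma)>0$. The following standard facts are proved in \S\ref{Appendix}.

\begin{lemma}\label{Spaces}
\begin{enumerate}
\item[(a)] Each $w\in W$ has a trace $f=\lim_{x\to0}w(\cdot,x)$ in $L^2(\gamma)$. The trace map and the inclusion $W\subseteq L^2(x^{1-2\sigma}d\overline A)$ are compact. Compactly supported functions are dense in the kernel $W_0$ of the trace.
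\item[(b)] Let $\chi\in C^1(Y)\cap C^0(\bY)$ satisfy $|\nabla\chi|=O(x^\beta)$ with $\beta>\sigma$. Then $\chi w\in W$, with trace $\chi f$.
\item[(c)] Among all $w$ with a given trace $f$, there is a unique minimizer $w_f$ of $\Q$. It is characterized by $\Q(w_f,W_0)=0$, or equivalently by $\Delta U+abU=0$ for $U=x^aw_f$. Moreover $\|w\|_W^2\le C\Q(w)+C'\|f\|_{L^2}^2$ on $W$.
\item[(d)] For each $\eps>0$ there is $C_\eps$ with
\[
S\|f\|_{L^q}^2\le(1+\eps)\,c_\sigma\Q(w)+C_\eps\int_Yx^{1-2\sigma}w^2\,d\overline A .
\]
Also, the infimum of $c_\sigma\Q(w)$ over $\{\|f\|_{L^q}=1\}$ is at most $S$.
\end{enumerate}
\end{lemma}

\noindent The space of traces is $H^\sigma(\gamma)$, and on it we define
\[
\int_\gamma fP_{2\sigma}f=\E(f):=c_\sigma\Q(w_f).
\]
By (a) and (c), $\E$ is a closed semibounded form with discrete spectrum. This agrees with \eqref{Pdef}, as in \cite{CG}. Indeed, for a solution of \eqref{Poisson} one has $F=f+O(x^2)$, so $w=F+x^{2\sigma}G$ lies in $W$ and equals $w_f$. Integration by parts then gives $\Q(w)=-2\sigma\int_\gamma fG$.

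\subsection{Model Case: $Y=\HH^m$}\label{Model}
Take $x=2e^{-r}$ near infinity, so that $(\gamma,h_0)$ is the unit sphere. On spherical harmonics of degree $j$ one has the classical formula (see \cite{Beck,GQ})
\begin{equation}\label{Spectrum}
P_{2\sigma}=\frac{\Gamma(b+j)}{\Gamma(a+j)} .
\end{equation}
Constant boundary data correspond to multiples of the even analytic function $V(r)$ with
\begin{equation}\label{Veq}
V''+k\coth r\,V'+ab\,V=0,\qquad V(0)=1 .
\end{equation}

\section{A Pointwise Inequality}\label{Pointwise}
In this section $0<\sigma<k/2$. In Lemmas \ref{ODE} and \ref{Scalar} we also allow $(k,\sigma)=(1,\frac12)$, for which $a=0$. We abbreviate $T=\coth r$, so that $T'=1-T^2=-\sinh^{-2}r$, and we recall that
\[
a+b=k=m-1,\qquad b-a=2\sigma,\qquad ab+m=(a+1)(b+1).
\]

\subsection{Radial Functions}
Let $\phi=-V'/(aV)$ if $a>0$, and $\phi=\tanh(r/2)$ if $a=0$. Near $0$ this function is odd and analytic, $\phi=br/m+O(r^3)$, and
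\begin{equation}\label{Riccati}
\phi'=b+a\phi^2-kT\phi=(1-\phi)(b-a\phi)-k(T-1)\phi .
\end{equation}
Define two more odd functions,
\[
\psi=mT-\frac b\phi,\qquad \Psi=2b\phi-kT\phi^2 .
\]

\begin{lemma}\label{ODE}
The function $\phi$ exists for all $r>0$, and
\[
0<\phi<1,\qquad 0<\psi<a+1,\qquad 2\sigma\phi\le\Psi\le b-a\phi^2 .
\]
As $r\to\infty$, both $1-\phi$ and $\phi'$ decay exponentially. If $\sigma<1$, they are $O(e^{-2\sigma r})$.
\end{lemma}
\begin{proof}
For small $r>0$ we have $0<\phi<1$. By \eqref{Riccati}, $\phi'=b>0$ where $\phi=0$, and $\phi'=-k(T-1)<0$ where $\phi=1$. So $\phi$ never leaves $(0,1)$.

Substituting $b/\phi=mT-\psi$ and using \eqref{Riccati},
\[
\psi'=m(1-T^2)+\Big(\frac b\phi\Big)^2+ab-kT\,\frac b\phi=(a+1)(b+1)+\psi^2-(k+2)T\psi .
\]
Thus $\psi/(a+1)$ solves \eqref{Riccati} with $(a,b,k)$ replaced by $(a+1,b+1,k+2)$. It is odd and analytic at $0$, and the equation forces $\psi'(0)>0$. The preceding argument gives $0<\psi<a+1$.

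It follows that $mT\phi=b+\psi\phi<m$, so $\Psi\ge(2b-k)\phi=2\sigma\phi$. In the other direction,
\[
b-a\phi^2-\Psi=b(1-\phi)^2+k(T-1)\phi^2\ge0 .
\]
Finally, \eqref{Riccati} gives $(1-\phi)'\le-2\sigma(1-\phi)+k(T-1)$ and $|\phi'|\le b(1-\phi)+k(T-1)$. Since $T-1=O(e^{-2r})$, the decay follows.
\end{proof}

\subsection{The Vector Field}
Fix $o\in M$ and define
\[
\Phi=\phi(r)\,\omega:Y\to T_oM,\qquad R=2\sigma\big[(a+1)\phi^2\theta+\phi\,\tau\big]\ge0 .
\]
Both $\Phi$ and $\Psi\nabla r$ are smooth on all of $Y$, since $\phi$ and $\Psi$ are odd.

\begin{lemma}\label{Scalar}
On $Y$,
\[
\dv(\Psi\nabla r)\;\ge\;(b-a\phi^2)\big(b+a\phi^2|\nabla r|^2\big)+|\nabla\Phi|^2+R .
\]
\end{lemma}
\begin{proof}
We split each term into multiples of $1-\theta$ and $\theta$. By \eqref{Comparison},
\begin{align*}
\dv(\Psi\nabla r)&=(1-\theta)(\Psi'+kT\Psi)+\theta\,mT\Psi+\Psi\tau,\\
|\nabla\Phi|^2&\le(1-\theta)\big(\phi'^2+k(T^2-1)\phi^2\big)+\theta\,m(T^2-1)\phi^2,\\
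(b-a\phi^2)(b+a\phi^2|\nabla r|^2)&=(1-\theta)(b^2-a^2\phi^4)+\theta\,(b^2-ab\phi^2).
\end{align*}
Subtract the last two lines from the first. With $X=b-kT\phi=\phi'-a\phi^2$, we have
\[
\Psi'=2X\phi'+k(T^2-1)\phi^2,\qquad kT\Psi=b^2-X^2 .
\]
The coefficient of $1-\theta$ in the difference is therefore
\[
2X\phi'-X^2-\phi'^2+a^2\phi^4=a^2\phi^4-(\phi'-X)^2=0 .
\]
The coefficient of $\theta$ is
\begin{align*}
2bmT\phi-m^2T^2\phi^2-b^2+(ab+m)\phi^2&=(a+1)(b+1)\phi^2-(mT\phi-b)^2\\
&=\phi^2\big[(a+1)(b+1)-\psi^2\big].
\end{align*}
By Lemma \ref{ODE} this is at least $2\sigma(a+1)\phi^2$, and $\Psi\tau\ge2\sigma\phi\tau$.
\end{proof}

\begin{proposition}\label{Divergence}
Let $a>0$ and $\zeta=b/a-\phi^2>0$. If $\Delta U+abU=0$, then $J=\zeta U\nabla U+U^2\Psi\nabla r$ satisfies
\[
\boxed{\;\dv J\;\ge\;U^2|\nabla\Phi|^2+\zeta\,\big|\nabla U+a\phi\,U\nabla r\big|^2+R\,U^2\;}
\]
\end{proposition}
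\begin{proof}
By \eqref{Riccati}, $\zeta'+2\Psi=2(\Psi-\phi\phi')=2a\phi\zeta$. Hence
\[
\dv J=\zeta|\nabla U|^2-ab\,\zeta U^2+2a\phi\zeta\,U\langle\nabla U,\nabla r\rangle+U^2\dv(\Psi\nabla r).
\]
Now apply Lemma \ref{Scalar}. Since $b-a\phi^2=a\zeta$, its first term is $ab\zeta+a^2\phi^2\zeta|\nabla r|^2$. This cancels $-ab\zeta U^2$ and completes the square.
\end{proof}

\section{The Operator Inequality}\label{CommutatorSec}
In this section and the next, $0<\sigma<\min\{1,k/2\}$. Put $\kappa=b/a-1>0$. Given $o\in M$ and $f\in H^\sigma(\gamma)$, let $w=w_f$ and $U=x^aw$, and define
\[
I_o(f)=\int_YU^2|\nabla\Phi|^2,\qquad \D_o(f)=\int_Y\Big(\zeta|\nabla U+a\phi U\nabla r|^2+RU^2\Big).
\]
We write $\omega_i$ and $\Phi_i$ for components in an orthonormal basis of $T_oM$.

\begin{proposition}\label{Commutator}
For all $o$ and $f$,
\begin{align}
c_\sigma\big(I_o(f)+\D_o(f)\big)&\le\kappa\,\E(f),\label{First}\\
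\sum_i\E(\omega_if)&\le\E(f)+c_\sigma I_o(f).\label{Second}
\end{align}
Consequently $\E(f)>0$ for $f\ne0$, and
\begin{equation}\label{OpIneq}
\boxed{\;\sum_i\E(\omega_if)\le\frac ba\,\E(f)-c_\sigma\D_o(f)\;}
\end{equation}
\end{proposition}
\begin{proof}
By (B), \eqref{Comparison} and Lemma \ref{ODE}, the gradients of $\zeta$, $\phi^2$ and $\Phi_i$ are $O(x^\beta)$ with $\beta=\min\{2\sigma,1\}>\sigma$. Their boundary values are $\kappa$, $1$ and $\omega_i$. By Lemma \ref{Spaces}(b) and (c),
\begin{equation}\label{Tests}
\Q(w,\zeta w)=\kappa\,\Q(w),\qquad \Q(w,\phi^2w)=\Q(w).
\end{equation}

To prove \eqref{First}, let $\eta=\eta_0(x/\eps)$, where $\eta_0$ is smooth, nondecreasing, zero on $[0,1]$ and one on $[2,\infty)$. Then $|\nabla\eta|\le C$, and $\nabla\eta$ is a nonnegative multiple of $\nabla x$. Since $U\nabla U=x^{2a}w\nabla w+aU^2\nabla x/x$ and $0\le\Psi\le a\zeta$,
\begin{align*}
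\int_Y\eta\dv J&=-\int_Y\langle J,\nabla\eta\rangle\\
&\le-\int_Y\zeta x^{2a}w\langle\nabla w,\nabla\eta\rangle+\int_Ya\zeta U^2\Big(1-\frac{|\nabla x|}x\Big)|\nabla\eta| .
\end{align*}
By \eqref{xfacts}, the last integral is bounded in absolute value by $C\int_{x\le2\eps}x^{1-2\sigma}w^2\,d\overline A$, which tends to $0$. Because $\Q(w,\eta\zeta w)=0$, the first term on the right equals
\[
\int_Y\eta\,x^{2a}\big(\langle\nabla w,\nabla(\zeta w)\rangle+E\zeta w^2\big).
\]
This tends to $\Q(w,\zeta w)=\kappa\Q(w)$ as $\eps\to0$. Proposition \ref{Divergence} and monotone convergence give \eqref{First}.

For \eqref{Second}, note that $\Phi_iw$ has trace $\omega_if$ and that
\[
\sum_i|\nabla(\Phi_iw)|^2=\langle\nabla w,\nabla(\phi^2w)\rangle+w^2|\nabla\Phi|^2 .
\]
By \eqref{Tests}, $\sum_i\Q(\Phi_iw)=\Q(w)+I_o(f)$, and $\E(\omega_if)\le c_\sigma\Q(\Phi_iw)$.

Adding \eqref{First} and \eqref{Second} gives \eqref{OpIneq}. If $f\ne0$, choose $o$ to be a point of $Y$ where $U\ne0$. There $|\nabla\Phi|^2=b^2/m$, so $I_o(f)>0$ and $\E(f)>0$ by \eqref{First}.
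\end{proof}

\begin{lemma}\label{Rigid}
Suppose $f\ne0$ and $\D_o(f)=0$ for some $o$. Then $Y$ is a hyperbolic subspace and $\E(f)\ge S\|f\|_{L^q}^2$.
\end{lemma}
\begin{proof}
We have $V=\exp(-a\int_0^r\phi)$, so the first term of $\D_o$ shows that $U=cV(r)$ with $c\ne0$. The second term then gives $\theta\equiv\tau\equiv0$, and Lemma \ref{Cone} applies.

By Lemma \ref{ODE}, $e^{ar}V$ has a positive limit. So $w=x^{-a}U$ is bounded by (B), and $w(\cdot,x)\to f$ in $L^q(\gamma)$. Since $aq=k$, we have $|U|^qdA=x^{-1}|w|^q\,d\overline A$. Using (B) again,
\[
\int_\gamma|f|^q=\lim_{L\to\infty}\frac1L\int_{x>e^{-L}}|U|^q=\lim_{L\to\infty}\frac1L\int_{r<L}|U|^q .
\]
Thus $\|f\|_{L^q}$, like $I_o(f)$, is determined by $U$ and the polar coordinates of $\HH^m$. We may therefore evaluate both in the compactification of \S\ref{Model}, whose energy we call $\E_0$. There $x^{-a}U$ has gradient $O(x^{2\sigma})$, so it lies in $W$, and its trace is a constant $f_0$. By \eqref{Second} for $\HH^m$ and by \eqref{Spectrum},
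\[
c_\sigma I_o(f)\ge\sum_i\E_0(\omega_if_0)-\E_0(f_0)=\kappa\,\frac{\Gamma(b)}{\Gamma(a)}\,|S^k|\,f_0^2=\kappa S\|f_0\|_{L^q}^2=\kappa S\|f\|_{L^q}^2 .
\]
Now apply \eqref{First} in the original compactification.
\end{proof}

\section{Proof of the Sharp Inequalities}\label{Proofs}

\subsection{Proof of Theorem \ref{Sobolev}}
Let
\[
\Lambda=\inf\{\E(f):\|f\|_{L^q}=1\}.
\]
By Proposition \ref{Commutator} and Lemma \ref{Spaces}(d), $0\le\Lambda\le S$.

\medskip
\noindent\textbf{Step 1: if $\Lambda$ is attained, then $Y$ is a hyperbolic subspace and $\Lambda=S$.}
Let $f$ be a minimizer with $\|f\|_{L^q}=1$. If $v\in H^\sigma(\gamma)$ and $\int|f|^{q-2}fv=0$, then, as $q>2$,
\[
\|f+tv\|_{L^q}^2=1+(q-1)\,t^2\int_\gamma|f|^{q-2}v^2+o(t^2).
\]
The function $t\mapsto\E(f+tv)-\Lambda\|f+tv\|_{L^q}^2$ is nonnegative and vanishes at $0$. Hence
\[
\E(v)\ge(q-1)\,\Lambda\int_\gamma|f|^{q-2}v^2 .
\]
By Lemma \ref{Center}, there is $o$ with $\int_\gamma|f|^q\omega=0$. So we may take $v=\omega_if$ and sum over $i$. Since $q-1=b/a$, we obtain from \eqref{OpIneq}
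\[
\frac ba\,\Lambda\le\sum_i\E(\omega_if)\le\frac ba\,\Lambda-c_\sigma\D_o(f).
\]
Thus $\D_o(f)=0$, and Lemma \ref{Rigid} proves the claim.

\medskip
\noindent\textbf{Step 2: if $\Lambda<S$, then $\Lambda$ is attained.}
This is the usual concentration argument, cf.\ \cite{GQ}. Let $w_j\in W$ have traces $f_j$ with $\|f_j\|_{L^q}=1$ and $c_\sigma\Q(w_j)\to\Lambda$. By Lemma \ref{Spaces}(a) and (c), after passing to a subsequence, $w_j\to w$ weakly in $W$ and strongly in $L^2(x^{1-2\sigma}d\overline A)$, and $f_j$ converges almost everywhere to the trace $f$ of $w$. Put $t=\|f\|_{L^q}^q\in[0,1]$. The Brezis--Lieb lemma \cite{BL} gives $\|f_j-f\|_{L^q}^q\to1-t$. Also $\Q(w_j)=\Q(w)+\Q(w_j-w)+o(1)$. Applying Lemma \ref{Spaces}(d) to $w_j-w$ and letting $\eps\to0$, we get
\[
\Lambda\ge c_\sigma\Q(w)+S(1-t)^{2/q}\ge\Lambda t^{2/q}+S(1-t)^{2/q}\ge\Lambda t+S(1-t).
\]
If $\Lambda<S$, this forces $t=1$, and $f$ is a minimizer.

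\medskip
\noindent The two steps show that $\Lambda<S$ is impossible. Hence $\Lambda=S$, and Step 1 gives the equality statement. \qed

\subsection{Proof of Theorem \ref{Ratio}}
Let $f$ be a first eigenfunction with $\int_\gamma\rho f^2=1$. Then $\lambda_1=\E(f)>0$ by Proposition \ref{Commutator}. Choose $o$ with $\int_\gamma\rho f^2\omega=0$, so that each $\omega_if$ is orthogonal to $f$ in $L^2(\rho)$. By \eqref{OpIneq},
\[
\lambda_2=\lambda_2\sum_i\int_\gamma\rho\,\omega_i^2f^2\le\sum_i\E(\omega_if)\le\frac ba\,\lambda_1-c_\sigma\D_o(f).
\]
This is the stated bound. Equality forces $\D_o(f)=0$, so that Lemma \ref{Rigid} applies. Equality for the round sphere is read off from \eqref{Spectrum}. \qed

\section{Failure Above Order Two}\label{Catenoids}
We prove Theorem \ref{Failure}. Here $1<\sigma<\min\{2,k/2\}$, and $P_{2\sigma}$ is defined by \eqref{Poisson} and \eqref{Pdef}. The point is that $d_\sigma>0$ in this range.

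For each $c>0$, the spherical catenoid in $\HH^{m+1}$ is $\R\times S^k$ with metric $dt^2+y(t)^2g_{S^k}$, where
\[
\dot y^2=1+y^2-c^2y^{-2k},\qquad \ddot y=y+kc^2y^{-2k-1},
\]
and $y\to\infty$ at both ends \cite{dCD}. The neck radius $\min y$ tends to infinity with $c$. On each end let $x$ be the multiple of $e^{-|t|}$ for which $xy\to1$. Then $\gamma$ consists of two unit spheres $\gamma_\pm$. Write $y=\sinh\varrho$. We have $\dot\varrho^2=1-c^2\sinh^{-2k}\varrho\,\cosh^{-2}\varrho$, which is analytic in $e^{-2\varrho}$. Hence $xy$ is analytic in $x^2$, and
\begin{equation}\label{Close}
2e^{-\varrho}=x\big(1+O(x^{2k+2})\big).
\end{equation}

Let $Z$ be the multiple of $V(\varrho)$ with $Z\sim y^{-a}$, regarded as a function of $y$. Equation \eqref{Veq} reads
\[
(1+y^2)Z_{yy}+(my+k/y)Z_y+abZ=0 .
\]
Since $yZ_y/Z\to-a$, we get $y^2Z_{yy}/Z\to a(a+1)$. So $Z_{yy}>0$ on the whole catenoid once $c$ is large. On the catenoid $\ddot y+k\dot y^2/y=my+k/y$, and therefore
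\[
\Delta Z+abZ=-c^2y^{-2k}Z_{yy}<0 .
\]
Let $U(t)$ be the solution of $\Delta U+abU=0$ with $U\sim y^{-b}$ as $t\to-\infty$, and let
\[
N=y^k(Z\dot U-U\dot Z)=y^kZ^2\frac d{dt}\Big(\frac UZ\Big).
\]
Then $N\to2\sigma$ as $t\to-\infty$, and $\dot N=c^2y^{-k}Z_{yy}U$. As long as $U>0$, both $N$ and $U/Z$ increase. Hence $U>0$ everywhere. As $t\to+\infty$ we have $U=O(y^{-a})$, because the indicial roots are $a$ and $b$. So $U/Z$ and $N$ have finite positive limits. Rescale $U$ so that $U/Z\to1$, and call the resulting limit of $N$ by the name $N_\infty>0$. Since $y^kZ^2\sim x^{-2\sigma}$,
\begin{equation}\label{Quotient}
\frac UZ=1-\frac{N_\infty}{2\sigma}\,x^{2\sigma}+o(x^{2\sigma})\qquad(t\to+\infty).
\end{equation}

Thus $U$ solves \eqref{Poisson} with $f=1$ on $\gamma_+$ and $f=0$ on $\gamma_-$. By \eqref{Spectrum} and \eqref{Close}, the coefficient of $x^b$ in $Z$ is $\Gamma(b)/(d_\sigma\Gamma(a))$. Then \eqref{Quotient} gives
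\[
\int_\gamma fP_{2\sigma}f=\Big(\frac{\Gamma(b)}{\Gamma(a)}-\frac{d_\sigma N_\infty}{2\sigma}\Big)|S^k|<\frac{\Gamma(b)}{\Gamma(a)}|S^k|=S\|f\|_{L^q}^2 .
\]
This proves Theorem \ref{Failure}. \qed

\section{Application: Renormalized Area}\label{Area}
We prove Theorem \ref{Steklov}. Take $k=1$, $a=0$ and $b=1$. Lemmas \ref{ODE} and \ref{Scalar} say that $0\le\Psi\le1$ and
\[
\dv(\Psi\nabla r)\ge1+|\nabla\Phi|^2+R .
\]
By (A), the length of $\{x=\eps\}$ is $|\gamma|/\eps+O(\eps)$, and the area of $\{x>\eps\}$ is $|\gamma|/\eps+\RV(Y)+o(1)$. Integrating over $\{x>\eps\}$ and letting $\eps\to0$ gives, for every $o\in M$,
\[
\int_Y\big(|\nabla\Phi|^2+R\big)\le-\RV(Y).
\]
Choose $o$ with $\int_\gamma\rho\,\omega=0$. Each $\Phi_i$ is then a competitor for $\mu_1(\rho)$, so
\[
\mu_1(\rho)\int_\gamma\rho=\mu_1(\rho)\sum_i\int_\gamma\rho\,\omega_i^2\le\int_Y|\nabla\Phi|^2\le-\RV(Y)-\int_YR .
\]
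Equality forces $R\equiv0$, and Lemma \ref{Cone} finishes the proof. \qed

\section{Appendix: Proof of Lemma \ref{Spaces}}\label{Appendix}
\textbf{(a)} By Cauchy--Schwarz, for $0<x_1<x_2<\delta$,
\begin{equation}\label{Slice}
\|w(\cdot,x_1)-w(\cdot,x_2)\|_{L^2(\gamma)}^2\le\frac{x_2^{2\sigma}}{2\sigma}\int_0^{x_2}\!\!\int_\gamma x^{1-2\sigma}|\partial_xw|^2 .
\end{equation}
So the trace exists, and $\|w(\cdot,x)\|_{L^2(\gamma)}\le C\|w\|_W$ uniformly for small $x$. The trace is within $C\eps^\sigma\|w\|_W$ of the average of $w$ over $\eps<x<2\eps$. Also $\int_{x<\eps}x^{1-2\sigma}w^2\,d\overline A\le C\eps^{2-2\sigma}\|w\|_W^2$. Both compactness statements now follow from Rellich's theorem on $\{x\ge\eps\}$. If the trace is zero, \eqref{Slice} gives $\eps^{-2}\int_{\eps<x<2\eps}x^{1-2\sigma}w^2\,d\overline A\to0$. Hence $\eta_0(x/\eps)w\to w$ in $W$, with $\eta_0$ as in \S\ref{CommutatorSec}.

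\medskip
\noindent\textbf{(b)} We have $\int_Yx^{2a}w^2|\nabla\chi|^2\le C\int_Yx^{2\beta-2\sigma-1}w^2\,d\overline A$. This is finite by the uniform bound on slices.

\medskip
\noindent\textbf{(c)} For compactly supported $w$, \eqref{McKean} gives $\Q(w)\ge\sigma^2\int U^2$, and \eqref{xfacts} gives $\Q(w)\ge\|w\|_W^2-C\int U^2$. So $\Q$ is coercive on $W_0$. The statements about $w_f$ follow from the Lax--Milgram theorem, elliptic regularity and the density in (a).

If the last inequality failed, there would be $w_j$ with $\|w_j\|_W=1$ and $\Q(w_j)+j\|f_j\|_{L^2}^2\le1/j$. A weak limit $w$ lies in $W_0$ and has $\Q(w)\le0$, so $w=0$. By (a), $w_j\to0$ in $L^2(x^{1-2\sigma}d\overline A)$ along a subsequence. Then $\Q(w_j)\to1$, a contradiction.

\medskip
\noindent\textbf{(d)} Lieb's inequality \cite{Lieb} and the extension theorem of Caffarelli and Silvestre \cite{CS} state that, for $w$ of finite energy and bounded support on $\R^k\times\R^+$ with trace $f$,
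\[
S\|f\|_{L^q(\R^k)}^2\le\|(-\Delta)^{\sigma/2}f\|_{L^2}^2\le c_\sigma\int_{\R^k\times\R^+}x^{1-2\sigma}|dw|^2 ,
\]
and that $S$ is the best constant between the outer terms. Take a smooth partition $\sum\chi_j^2=1$ of $\bY$ such that each $\chi_j$ is supported either in $Y$ or in a boundary chart, with last coordinate $x$, where $\bh$ is sufficiently close to Euclidean. The first claim follows from
\[
\|f\|_{L^q}^2\le\sum_j\|\chi_jf\|_{L^q}^2,\qquad \sum_j|d(\chi_jw)|_{\bh}^2=|dw|_{\bh}^2+w^2\sum_j|d\chi_j|_{\bh}^2,
\]
and the bound on $E$. For the second, take a nearly optimal $w$ of bounded support on the half-space, and concentrate it by dilations in normal coordinates at a point of $\gamma$. The Euclidean quotient is dilation invariant, and the term containing $E$ is of lower order. \qed

\end{document}
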